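\documentclass[letterpaper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{claim}{Claim}
\newtheorem*{outline}{Outline of the paper}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Gevrey regularity by a maximum principle]{Gevrey regularity for the Vlasov-Poisson system by a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Velozo Ruiz on the propagation of $\frac1s$-Gevrey regularity, $s\in(0,1]$, for the Vlasov-Poisson system on $\T^d$ and $\R^d$. In place of Sobolev and Gevrey energy estimates, we use the fact that a truncated majorant series of the solution decreases along characteristics. The argument also improves the bounds: the Gevrey norm and the inverse of the index of regularity grow at most exponentially in $\int_0^t(1+\|F\|_{W^{1,\infty}})\,d\tau$, where $F$ is the force field. No assumption is made on the support of the data.
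\end{abstract}

\maketitle

\section{Introduction}
\subsection{Historical context}
This note concerns the persistence of Gevrey regularity for the \emph{Vlasov-Poisson system}
\begin{equation}\label{VP}
\begin{cases}
\partial_t f+v\cdot\nabla_x f+F\cdot\nabla_v f=0,\qquad f(0)=f_0,\\
F=-\nabla W*_x\rho,\qquad \rho(t,x)=\int_{\R^d}f(t,x,v)\,dv.
\end{cases}
\end{equation}
Here $v\in\R^d$ and $x\in\Omega$, where $\Omega$ is $\T^d$ or $\R^d$ and $d\ge1$. The kernel $W$ is the Green function of $\Delta$ or of $-\Delta$ (on the torus, the mean of $\rho$ does not contribute to $F$). In all cases
\begin{equation}\label{poisson}
\Delta F=\pm\nabla\rho .
\end{equation}

In three dimensions, global classical solutions were constructed by Pfaffelmoser \cite{Pf}, Schaeffer \cite{S} and Lions and Perthame \cite{LP} in the whole space, and by Batt and Rein \cite{BR} on the torus. Analytic solutions were studied by Benachour \cite{Be}, following work on the Euler equations such as \cite{BB}. In their paper on Landau damping, Bedrossian, Masmoudi and Mouhot \cite{BMM} pointed out that analyticity lasts as long as a weighted Sobolev norm stays finite.

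A quantitative theorem, for all Gevrey classes, is due to Velozo Ruiz \cite{VR}. His proof adapts the Fourier method developed for the Euler equations by Levermore and Oliver \cite{LO} and by Kukavica and Vicol \cite{KV}. Dechicha \cite{D} later extended it to the Vlasov-Navier-Stokes system. The method has two layers. A weighted Sobolev norm is first bounded by means of product and commutator inequalities. This bound then enters an energy estimate for the Gevrey norm, in which the commutator of the force with the Gevrey multiplier is split into several pieces.

We show that both layers can be dispensed with. We sum the derivatives of $f$ \emph{pointwise} into a majorant series, and let the radius of the series shrink just fast enough for the sum to decrease along every characteristic. This controls all derivatives of $\rho$ at once, and a single use of \eqref{poisson} then shows that the radius shrinks slowly.

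Several ingredients are borrowed. Majorant series go back to Cauchy and Kovalevskaya. Grenier and Nguyen \cite{GN} use series of norms, called generator functions, and their truncations to construct local analytic solutions of fluid and kinetic equations. Alinhac and M\'etivier \cite{AM} and Cappiello and Nicola \cite{CN} propagate analyticity by estimating derivatives of each order in Sobolev spaces. A radius that solves a differential equation is used in \cite{LO,KV,VR}, and suprema of $f_0$ over nearby velocities are used to bound $\rho$ in \cite{LP}. Our contribution is to combine the pointwise summation with an elliptic estimate at the scale of the radius, so that no preliminary Sobolev bound is needed.

\subsection{The main result}
We write $z=(x,v)$, denote the dual variable by $\xi\in\Z^d\times\R^d$ or $\R^d\times\R^d$, and use the unitary Fourier transform. As usual $\jb{\xi}=(1+|\xi|^2)^{1/2}$. Throughout, $s\in(0,1]$ and an integer $M>d/2$ are fixed. The norms are those of \cite{VR}.

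\begin{definition}[Gevrey norms]
For an index of regularity $\lambda\ge0$ and a Sobolev correction $\sigma\ge0$, let
\[
\|g\|_{\lambda,\sigma,M;s}^2:=\sum_{|\alpha|\le M}\big\|\jb{\xi}^{\sigma}e^{\lambda\jb{\xi}^s}\,\widehat{v^\alpha g}\,\big\|_{L^2_\xi}^2 .
\]
For $\lambda=0$ this is the norm $\|g\|_{\sigma,M}$ of the weighted Sobolev space $H^\sigma_M$.
\end{definition}

By a \emph{solution} on $[0,T)$ we mean a distributional solution $f\in C([0,T);H^0_M)$ of \eqref{VP} with $F\in C([0,T);C^1)$. All spaces $C^a$ consist of functions that are bounded together with their derivatives. If $\Omega=\R^d$ and $d\le2$, we also understand that $f\in C([0,T);L^1)$, so that the convolution defining $F$ makes sense; finite mass is already part of the formulation of the system in \cite{VR}. The condition on $F$ is automatic when $f\in C([0,T);H^\sigma_M)$ with $\sigma>d/2$, by \eqref{field} below. We set
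\[
\ell(t):=1+\|F(t)\|_{W^{1,\infty}},\qquad J(t):=\int_0^t\ell(\tau)\,d\tau .
\]

\begin{theorem}[Propagation of Gevrey regularity]\label{main}
Let $f$ be a solution on $[0,T)$ with $\|f_0\|_{\lambda_0,0,M;s}<\infty$. Let $0<\lambda_1<\lambda_0$ and $\sigma\ge0$. Then for all $t\in[0,T)$,
\[
\|f(t)\|_{\lambda(t),\sigma,M;s}\le Ce^{CJ(t)},\qquad\text{where}\quad\lambda(t):=\lambda_1e^{-CJ(t)} .
\]
The constant $C$ depends only on $d,s,M,\sigma,\lambda_0,\lambda_1$ and $\|f_0\|_{\lambda_0,0,M;s}$.
\end{theorem}

This contains Theorem 1 of \cite{VR}, which is the following statement for $\sigma\ge d/2+6$. (We refer to the preprint. The journal version expresses its bounds through the force and the volume of the velocity support.)

\begin{corollary}[The estimates of Velozo Ruiz]\label{cor}
Let $\lambda_0>0$, $\sigma>d/2$ and $\|f_0\|_{\lambda_0,\sigma,M;s}<\infty$. Let $f\in C([0,T_{\max});H^\sigma_M)$ solve \eqref{VP}. There are a continuous function $\lambda$ and constants $c,C>0$, depending only on $f_0$ and the parameters, such that for all $t\in[0,T_{\max})$,
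\[
\|f(t)\|_{\lambda(t),\sigma,M;s}\le A(t),\qquad \lambda(t)\ge c\exp\Big[-\int_0^t\big(2A(\tau)+1\big)\,d\tau\Big],
\]
where
\[
A(t):=C\exp\Big\{Ct+Ct\exp\Big[C\int_0^t\big(\|F\|_{W^{1,\infty}}+\|\nabla_vf\|_{\infty,M}+1\big)\,d\tau\Big]\Big\}.
\]
\end{corollary}

The weighted supremum norm $\|\nabla_vf\|_{\infty,M}$ plays no role in our proof and may be replaced by zero. Remark \ref{endpoint} shows that one can also arrange $\lambda(0)=\lambda_0$. As in \cite{VR}, the classical existence theory then gives a global result.

\begin{theorem}[Global existence of Gevrey solutions]\label{global}
Let $d=3$ and $s\in(0,1)$. Let $f_0\ge0$ have compact support, with $\|f_0\|_{\lambda_0,0,M;s}<\infty$ for some $\lambda_0>0$. Then the global classical solution constructed in \cite{Pf,S} for $\Omega=\R^3$, and in \cite{BR} for $\Omega=\T^3$, satisfies the bounds of Theorem \ref{main} for all $t\ge0$.
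\end{theorem}

\begin{outline}
Section \ref{prelim} fixes notation and proves three elementary inequalities. Section \ref{smooth} checks that the solution is smooth. The main argument is in Section \ref{proof}, where Theorem \ref{main} and Corollary \ref{cor} are proved. Theorem \ref{global} is deduced in Section \ref{application}.
\end{outline}

\section{Preliminaries}\label{prelim}
We write $\nabla^ng$ for the full tensor of derivatives of order $n$ in $z$, and $|\cdot|$ for the Euclidean norm. With this convention $\|\nabla^ng\|_{L^2}=\||\xi|^n\hat g\|_{L^2}$. Also, each of the $\binom nk$ terms of $\nabla^n(a\cdot b)$ in which $k$ derivatives fall on $a$ has norm at most $|\nabla^ka|\,|\nabla^{n-k}b|$. We abbreviate
\[
[g]:=\|\jb{v}^Mg\|_{L^2},\qquad \gamma:=\frac1s\ge1,\qquad c_n(r):=\frac{r^n}{(n!)^{\gamma}} .
\]
Constants $C$ never depend on the order of differentiation or on time, except in Section \ref{smooth}.

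\subsection{Vlasov-Poisson along characteristics}
The Vlasov equation reads $\partial_tf+u\cdot\nabla f=0$ with $u:=(v,F)$. This field is divergence free, its gradient depends only on $(t,x)$, and $|\nabla u|\le C\ell$. Its flow therefore preserves Lebesgue measure. Let $\Psi_t$ be the inverse of the flow from time $0$ to time $t$. Uniqueness for transport equations with a Lipschitz field gives $f(t)=f_0\circ\Psi_t$. Moreover,
\begin{equation}\label{drift}
\Psi_t(x,v)=(y,w)\quad\Longrightarrow\quad|w-v|\le\int_0^t\|F\|_{\infty}\,d\tau\le J(t).
\end{equation}

We also record that, for $\sigma>d/2$,
\begin{equation}\label{field}
\|F\|_{W^{1,\infty}}\le C\big(\|f\|_{\sigma,M}+\|f\|_{L^1}\big),
\end{equation}
where the last term is needed only if $\Omega=\R^d$ and $d\le2$. Indeed, the Cauchy-Schwarz inequality in $v$ gives $\|\rho\|_{H^\sigma}\le C\|f\|_{\sigma,M}$. This bounds $\|\hat\rho\|_{L^1}$, hence $\rho$ and $\nabla F$ in $L^\infty$, and on the torus also $F$. On $\R^d$, use that $\nabla W$ belongs to $L^1+L^\infty$, and to $L^1+L^2$ when $d\ge3$.

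\subsection{Gevrey spaces}
The first lemma translates between Gevrey norms and bounds on derivatives. The index $\lambda$ corresponds to the radius $r$ given by $\lambda=\gamma r^s$.

\begin{lemma}\label{dictionary}
\textup{(i)} For all $r>0$ and $n\ge0$,
\[
c_n(r)\,[\nabla^ng]\le C(n+1)^M\|g\|_{\gamma r^s,0,M;s}.
\]
\textup{(ii)} Let $0<\theta<1$, $\sigma\ge0$ and $0<r\le r_0$. Then, with $C$ independent of $r$,
\[
\|g\|_{\theta\gamma r^s,\sigma,M;s}\le Cr^{-\sigma}\sup_{n\ge0}c_n(r)\,[\nabla^ng].
\]
\end{lemma}

\begin{proof}
(i) Let $\eta$ be the variable dual to $v$. Since $|\partial_\eta^\beta\xi^{\otimes n}|\le(n+1)^{|\beta|}\jb{\xi}^n$, Plancherel's theorem gives
\[
[\nabla^ng]\le C\sum_{|\alpha|\le M}\|\partial_\eta^\alpha(\xi^{\otimes n}\hat g)\|_{L^2}\le C(n+1)^M\sum_{|\alpha|\le M}\|\jb{\xi}^n\widehat{v^\alpha g}\|_{L^2}.
\]
Now use $c_n(r)\jb{\xi}^n=\big((r\jb{\xi})^{sn}/n!\big)^\gamma\le e^{\gamma r^s\jb{\xi}^s}$.

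(ii) Fix $q\in(\sqrt\theta,1)$ and put $y=r|\xi|$. We have $r\jb{\xi}\le r_0+y$ and $e^{q^2y^s}\le(1-q)^{-1}\sup_n(qy^s)^n/n!$. Hence
\[
\jb{\xi}^\sigma e^{\theta\gamma r^s\jb{\xi}^s}\le Cr^{-\sigma}e^{\gamma q^2y^s}\le Cr^{-\sigma}\sum_{n\ge0}q^nc_n(r)|\xi|^n .
\]
Let $S$ be the supremum in the statement. For $|\alpha|\le M$, the Leibniz rule and $c_n(r)\le r_0^jc_{n-j}(r)$ give
\[
c_n(r)\|\nabla^n(v^\alpha g)\|_{L^2}\le C\sum_{j\le\min(M,n)}\binom nj c_n(r)[\nabla^{n-j}g]\le C(n+1)^MS .
\]
The claim follows because $\sum_nq^n(n+1)^M<\infty$.
\end{proof}

\subsection{Toolbox}
To integrate in velocity we use the envelope
\[
g^*(v):=\sup_{(y,w)\in\Omega\times\R^d}e^{-|v-w|}\,|g(y,w)| .
\]
By \eqref{drift}, it satisfies
\begin{equation}\label{transported}
|g(\Psi_t(x,v))|\le e^{J(t)}g^*(v).
\end{equation}

\begin{lemma}\label{envelope}
For every tensor-valued function $g$, we have $\|g^*\|_{L^1(\R^d)}\le C\sum_{j\le d+1}[\nabla^jg]$, where $C$ depends only on $d$ and $M$.
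\end{lemma}

\begin{proof}
Apply the embedding $H^{d+1}(\Omega\times\R^d)\subset L^\infty$ to each component of the function $(y,w)\mapsto e^{-\jb{v-w}}g(y,w)$, and sum the squares. This gives
\[
g^*(v)^2\le C\sum_{j\le d+1}\iint e^{-2|v-w|}\,|\nabla^jg(y,w)|^2\,dy\,dw .
\]
Multiply by $\jb{v}^{2M}\le(1+|v-w|)^{2M}\jb{w}^{2M}$ and integrate in $v$ to bound $\|\jb{v}^Mg^*\|_{L^2}$. Since $\jb{v}^{-M}\in L^2(\R^d)$, this bounds $\|g^*\|_{L^1}$.
\end{proof}

The last tool is a form of the classical gradient estimate for the Poisson equation. Here and below, functions on $\T^d$ are regarded as periodic functions on $\R^d$.

\begin{lemma}\label{gradient}
There are a number $\kappa=\kappa(d)>0$ and kernels $K_\varepsilon\ge0$ of integral $\kappa$ such that, for every $\varepsilon>0$ and every tensor-valued $\varphi\in C^2(\R^d)$,
\[
|\nabla\varphi|\le K_\varepsilon*\big(\varepsilon^{-1}|\varphi|+\varepsilon|\Delta\varphi|\big).
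\]
\end{lemma}

\begin{proof}
The kernel of $(1-\Delta)^{-1}$ is $B=\int_0^\infty e^{-\tau}p_\tau\,d\tau$, where $p_\tau$ is the heat kernel. As $\|\nabla p_\tau\|_{L^1}=C\tau^{-1/2}$, we have $\nabla B\in L^1$. Differentiating $\varphi=B*(\varphi-\Delta\varphi)$ proves the case $\varepsilon=1$ with $K_1=|\nabla B|$. The general case follows by scaling, with $K_\varepsilon=\varepsilon^{-d}K_1(\cdot/\varepsilon)$.
\end{proof}

\section{Smoothness of the solution}\label{smooth}
The following routine bootstrap justifies the differentiations in Section \ref{proof}. None of its constants is used later.

\begin{lemma}\label{smoothness}
Under the hypotheses of Theorem \ref{main}, for every $n$ we have $F\in C([0,T);C^n)$, the tensor $\nabla^nf$ is continuously differentiable in $(t,z)$, and $\nabla^n\rho=\int\nabla_x^nf\,dv$.
\end{lemma}

\begin{proof}
We work on a compact time interval. Suppose that $F$ is bounded in the H\"older space $C^a$ for some $a\ge1$. By the standard regularity of flows with respect to the initial point, $\nabla\Psi_t$ is then bounded in $C^{a-1}$. The chain rule for $f=f_0\circ\Psi_t$ and \eqref{transported} give
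\[
\|f(t,\cdot,v)\|_{C^a(\Omega)}\le C\sum_{n\le a+1}(\nabla^nf_0)^*(v).
\]
The right side is integrable in $v$ by Lemmas \ref{dictionary}(i) and \ref{envelope}, so $\rho$ is bounded in $C^a$. By \eqref{poisson},
\[
F=(1-\Delta)^{-1}F\mp\nabla(1-\Delta)^{-1}\rho .
\]
Schauder's estimate states that $(1-\Delta)^{-1}$ is bounded from $C^b$ to $C^{b+2}$ for every non-integer $b>0$, see \cite[Chapter V, \S4]{St}. Thus $F$ is bounded in $C^{b+1}$ for every non-integer $b\in(0,a]$. Starting from $a=1$, we reach $a=\frac32,\frac52,\dots$ in turn. Continuity in time follows by interpolation with the continuity of $F$ in $C^1$. The other assertions follow from $f=f_0\circ\Psi_t$ and dominated convergence.
\end{proof}

\section{Proof of Theorem \ref{main}: Propagation of Gevrey regularity}\label{proof}
Choose $r_0<r_1$ with $\lambda_1<\gamma r_0^s<\gamma r_1^s=\lambda_0$, and define the majorant of the data by
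\[
h:=\sum_{n\ge0}c_n(r_0)\,|\nabla^nf_0| .
\]
By Lemma \ref{dictionary}(i) at radius $r_1$ and Lemma \ref{envelope},
\begin{equation}\label{data}
[h]+\|h^*\|_{L^1}\le C\sum_{n\ge0}(n+1)^{M+\gamma(d+1)}\Big(\frac{r_0}{r_1}\Big)^n\|f_0\|_{\lambda_0,0,M;s}\le C .
\end{equation}

Fix an integer $N\ge1$; no constant will depend on it. Let
\[
U(t,r):=\sup_{x}\sum_{k=1}^Nc_k(r)\,|\nabla^ku(t,x)| ,
\]
and let the radius $r=r(t)$ solve
\begin{equation}\label{ode}
\dot r=-U(t,r)-\ell(t)\,r,\qquad r(0)=r_0 .
\end{equation}
By Lemma \ref{smoothness}, $U$ is continuous, and Lipschitz in $r\in[0,r_0]$ locally uniformly in $t$. Since $U\ge0$ and $U(t,0)=0$, the solution exists on all of $[0,T)$ and satisfies $0<r\le r_0$. From now on $c_n=c_n(r(t))$ and $U=U(t,r(t))$. The majorant of the solution is the finite sum
\[
G(t,z):=\sum_{n=1}^Nc_n\,|\nabla^nf(t,z)| .
\]
We prove two claims: $G$ obeys a maximum principle, and $r$ decays at most exponentially in $J$.

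\subsection{Estimate of the majorant $G$}
\begin{claim}\label{maximum}
$G(t,z)\le e^{-J(t)}\,h(\Psi_t(z))$.
\end{claim}

\begin{proof}
Apply $\nabla^n$ to $\partial_tf+u\cdot\nabla f=0$. Along any characteristic, $|\nabla^nf|$ is locally Lipschitz in time, and almost everywhere
\[
\frac{d}{dt}|\nabla^nf|\le\sum_{k=1}^n\binom nk|\nabla^ku|\,|\nabla^{n+1-k}f| .
\]
For $1\le k\le n$ put $j=n+1-k$, so that $1\le j\le\binom nk$. Since $\gamma\ge1$,
\[
\frac{r\,c_n}{c_kc_j}=\Big(\frac{k!\,j!}{n!}\Big)^\gamma=\bigg(j\binom nk^{-1}\bigg)^{\gamma}\le j\binom nk^{-1},
\qquad\text{that is,}\qquad \binom nk c_n\le\frac{c_k}{r}\,j\,c_j .
\]
We also have $\dot c_n=nc_n\dot r/r$. Summing over $n\le N$ and using \eqref{ode}, we find
\[
\frac{dG}{dt}\le\frac{\dot r+U}{r}\sum_{j=1}^Nj\,c_j|\nabla^jf|=-\ell\sum_{j=1}^Nj\,c_j|\nabla^jf|\le-\ell\,G .
\]
Integrate along the characteristic and use $G(0,\cdot)\le h$.
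\end{proof}

\subsection{Estimate of the radius $r$}
\begin{claim}\label{radius}
$r(t)\ge r_0e^{-C_0J(t)}$, where $C_0$ depends only on $d$ and $\|h^*\|_{L^1}$.
\end{claim}

\begin{proof}
Claim \ref{maximum} and \eqref{transported} give $G(t,x,v)\le h^*(v)$. Integrating in $v$, we obtain for all $t$ and $x$
\begin{equation}\label{density}
\sum_{k=1}^Nc_k\,|\nabla^k\rho(t,x)|\le\|h^*\|_{L^1}.
\end{equation}
For $k\ge2$, the tensor $\varphi=\nabla^{k-1}u$ depends only on $(t,x)$, and $|\Delta\varphi|=|\nabla^k\rho|$ by \eqref{poisson}. Since $c_k\le rc_{k-1}$, Lemma \ref{gradient} gives
\[
c_k|\nabla^ku|\le K_\varepsilon*\Big(\frac r\varepsilon\,c_{k-1}|\nabla^{k-1}u|+\varepsilon\,c_k|\nabla^k\rho|\Big).
\]
Sum over $2\le k\le N$, add the term $k=1$ and take the supremum in $x$. By \eqref{density},
\[
U\le r\|\nabla u\|_\infty+\frac{\kappa r}{\varepsilon}\,U+\kappa\varepsilon\|h^*\|_{L^1}.
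\]
As $U$ is finite, the choice $\varepsilon=2\kappa r$ yields
\[
U\le\big(2\|\nabla u\|_\infty+4\kappa^2\|h^*\|_{L^1}\big)\,r\le C\ell\,r .
\]
Hence $\dot r\ge-C_0\ell\,r$ by \eqref{ode}.
\end{proof}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{cor}}
\begin{proof}[Proof of Theorem \ref{main}]
Let $R:=r_0e^{-C_0J(t)}$. Since $N$ is arbitrary, the two claims give
\[
c_n(R)\,|\nabla^nf(t)|\le h\circ\Psi_t\qquad\text{for all }n\ge1 .
\]
This also holds for $n=0$, because $f(t)=f_0\circ\Psi_t$. The map $\Psi_t$ preserves measure, and $\jb{v}\le(1+J)\jb{w}$ in \eqref{drift}. Therefore
\[
\sup_{n\ge0}c_n(R)\,[\nabla^nf(t)]\le(1+J)^M[h].
\]
Apply Lemma \ref{dictionary}(ii) with $\theta=\lambda_1/(\gamma r_0^s)$, for which $\theta\gamma R^s=\lambda_1e^{-sC_0J}$. Together with \eqref{data}, it gives
\[
\|f(t)\|_{\lambda_1e^{-sC_0J},\sigma,M;s}\le CR^{-\sigma}(1+J)^M\le Ce^{CJ}.
\]
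The norm increases with the index of regularity, so we may replace $sC_0$ and $C$ by the larger of the two.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{field}, Theorem \ref{main} applies. Take $\lambda_1=\lambda_0/2$ and call the resulting constant $C_1\ge1$. By \eqref{field} again, and conservation of $\|f\|_{L^1}$ when that term is present, there is $C_2\ge1$ with $\ell\le C_2e^{C_1J}$. Put $C=C_1C_2$. Since $J$ is increasing, integration gives $C_1J(t)\le Cte^{CJ(t)}$. Thus
\[
\max\big\{\|f(t)\|_{\lambda(t),\sigma,M;s},\;C_1\ell(t)\big\}\le Ce^{C_1J(t)}\le C\exp\big\{Cte^{CJ(t)}\big\}\le A(t).
\]
This is the bound on the norm. It also gives $\lambda(t)=\lambda_1e^{-C_1J(t)}\ge\lambda_1\exp[-\int_0^tA\,d\tau]$, which implies the bound on $\lambda$.
\end{proof}

\begin{remark}\label{endpoint}
Corollary \ref{cor} does not prescribe $\lambda(0)$, but one can have $\lambda(0)=\lambda_0$. Take $\mu_j\uparrow\lambda_0$. For small $t$, Theorem \ref{main} bounds $f(t)$ in a norm of index larger than $\mu_j$. Interpolating with the continuity in $H^0_M$, we see that $f(t)\to f_0$ in $\|\cdot\|_{\mu_j,\sigma,M;s}$ as $t\to0$. So there are times $t_j\downarrow0$ with
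\[
\|f(t)\|_{\mu_j,\sigma,M;s}\le\|f_0\|_{\lambda_0,\sigma,M;s}+1\qquad\text{for }t\le t_j .
\]
Choose a continuous $\mu\ge0$ with $\mu(0)=\lambda_0$, $\mu\le\mu_j$ on $[t_{j+1},t_j]$ and $\mu=0$ after $t_1$. Then $\max(\lambda,\mu)$ starts at $\lambda_0$ and satisfies both estimates of the corollary, after enlarging $C$.
\end{remark}

\section{Global existence of Gevrey solutions}\label{application}
\begin{proof}[Proof of Theorem \ref{global}]
The datum is nonnegative, compactly supported and continuously differentiable. For such data, \cite{Pf,S,BR} provide a global continuously differentiable solution whose support stays in a compact set on each bounded time interval. Then $f$ is continuous in time with values in $H^0_M$, and $\rho$ is continuous in time with values in $C^1$, with support locally in a fixed compact set. Since $\nabla W$ is locally integrable, $F\in C([0,\infty);C^1)$. Theorem \ref{main} therefore applies with $T=\infty$.
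\end{proof}

\end{document}
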